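\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.12cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\fd}{\stackrel{f.d.}{\longrightarrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scaling limits of critical kinetic Fokker-Planck equations]
{A short proof of the scaling limits of one dimensional critical kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fournier and Tardif found the scaling limit of the position of a particle whose velocity is a one
dimensional diffusion with invariant density of order $|v|^{-\beta}$ at infinity. It is Brownian for
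$\beta\geq 5$, stable for $\beta\in[1,5)$, and an integrated Bessel process for $\beta\in(0,1)$.
We give a short self-contained proof, with all the constants. A single argument covers every
$\beta\geq1$, including the critical values $1$ and $5$. It consists of an exponential martingale,
a reflection principle and a gradient bound for a linear ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\beta>0$ and let $\Theta:\rr\to(0,\infty)$ be an even $C^2$ function such that $|v|\Theta(v)\to1$
as $|v|\to\infty$. With $F=-\Theta'/\Theta$, the velocity and the position of a particle are given by
\begin{equation}\label{eds}
V_t=V_0+B_t-\frac\beta2\int_0^tF(V_s)\dd s,\qquad X_t=X_0+\int_0^tV_s\dd s,
\end{equation}
where the pair $(X_0,V_0)$ has an arbitrary law and is independent of the Brownian motion $(B_t)_{t\geq0}$.
We put $m=\Theta^\beta$, so that the generator of the velocity is $\cL f=(mf')'/(2m)$.

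\subsection{Main result}

Throughout the paper, $\alpha=(\beta+1)/3$. We set
$$
c_\beta=\Big(\int_\rr m(v)\dd v\Big)^{-1},\qquad G(v)=\int_v^\infty w\,m(w)\dd w,\qquad
k_\alpha=\frac{3^{1-2\alpha}2^{\alpha-1}\pi}{\Gamma(\alpha)^2\sin(\pi\alpha/2)},
$$
respectively for $\beta>1$, for $\beta\geq5$ and for $\beta\in[1,5)$. The constant $\sigma_\beta>0$ is given by

\vip
$\bullet$ $\sigma_\beta^2=8c_\beta\int_0^\infty [G^2(v)/m(v)]\dd v$ for $\beta>5$, and $\sigma_5^2=4c_5/27$,

\vip
$\bullet$ $\sigma_\beta^\alpha=c_\beta k_\alpha$ for $\beta\in(1,5)$, and
$\sigma_1^{2/3}=k_{2/3}=2^{2/3}3^{-5/6}\pi/\Gamma(2/3)^2$.

\vip
The arrow $\fd$ stands for convergence of the finite dimensional distributions as $\e\to0$, and
$\stackrel{d}\longrightarrow$ for convergence in law for the locally uniform topology.
The symmetric stable process $S^{(\alpha)}$ and the symmetric Bessel process $U^{(\delta)}$ are defined
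in Section \ref{sb}. The result to be proved is \cite[Theorem 1]{ft}.

\begin{thm}[Fournier and Tardif]\label{mr}
The solution of \eqref{eds} has the following limits.

\vip
(a) For $\beta>5$: $(\e^{1/2}X_{t/\e})_{t\geq0}\fd(\sigma_\beta B_t)_{t\geq0}$.

\vip
(b) For $\beta=5$: $(\e^{1/2}|\log\e|^{-1/2}X_{t/\e})_{t\geq0}\fd(\sigma_5B_t)_{t\geq0}$.

\vip
(c) For $\beta\in(1,5)$: $(\e^{1/\alpha}X_{t/\e})_{t\geq0}\fd(\sigma_\beta S^{(\alpha)}_t)_{t\geq0}$.

\vip
(d) For $\beta=1$: $(|\e\log\e|^{3/2}X_{t/\e})_{t\geq0}\fd(\sigma_1S^{(2/3)}_t)_{t\geq0}$.

\vip
(e) For $\beta\in(0,1)$: $(\e^{1/2}V_{t/\e},\e^{3/2}X_{t/\e})_{t\geq0}\stackrel{d}\longrightarrow
(U^{(1-\beta)}_t,\int_0^tU^{(1-\beta)}_s\dd s)_{t\geq0}$.
\end{thm}

\subsection{The Fokker-Planck equation}

The law $f_t$ of $(X_t,V_t)$ solves $\partial_tf_t+v\partial_xf_t=\cL^*f_t$ in the weak sense.
By (a)--(d), its rescaled space marginal approaches a solution of the heat equation or of a fractional
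heat equation. The spectral approach to such limits requires an eigenfunction of $\cL+i\xi v$ for each
small Fourier variable $\xi$. We only need the bounded solution of $(\cL+i\xi v)u=0$ on
$\rr\setminus\{0\}$ with $u(0)=1$, which is obtained in a few lines. The jump of $u'$ at $0$ then plays
the part of the eigenvalue.

\subsection{Motivation and references}

For $\Theta(v)=(1+v^2)^{-1/2}$, equation \eqref{eds} describes atoms cooled by a laser. Barkai, Aghion
and Kessler \cite{bak} analyzed it by cutting the path at the zeros of the velocity.
The corresponding PDE limits are due to Nasreddine and Puel \cite{np} ($\beta>5$), Cattiaux, Nasreddine
and Puel \cite{cnp} ($\beta=5$) and Lebeau and Puel \cite{lp} (stable regime). Other constructions of the
eigenfunction were later given by Bouin and Mouhot \cite{bm} and Dechicha and Puel \cite{dp}.

\vip
Fournier and Tardif \cite{ft} proved the whole of Theorem \ref{mr}. For (a), they use a Poisson equation,
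the ergodic theorem and the martingale central limit theorem. For (c) and (d), they write $V$ as a
function of a time-changed Brownian motion and pass to the limit in its additive functionals, which in
general requires principal values and the H\"older continuity of local times. The limit and its constant
are then identified by a theorem of Biane and Yor \cite{by}. Case (b) needs both methods, and a further
argument deals with the initial condition. B\'ethencourt extended this scheme to general additive
functionals \cite{b1}, and strengthened (c) to convergence in the $M_1$ topology \cite{b2}.

\vip
Several ideas used below come from earlier work. The L\'evy process obtained by reading the time and the
position at the inverse local time of the velocity, and the monotonicity of the position between two zeros
of the velocity, are standard in persistence problems. See Isozaki \cite{i}, and Berger, B\'ethencourt and
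Tardif \cite{bbt}, who also obtain scaling limits for this L\'evy process. The formula for its exponent,
and the martingale behind it, are classical, see It\^o and McKean \cite{imk} and Pitman and Yor \cite{py}.
Studying such an exponent by rescaling a differential equation is usual in the theory of Krein strings,
see Kasahara \cite{ka} and Kotani \cite{ko}. The velocity scale $|\xi|^{-1/3}$ is the one of the spectral
approach \cite{lp,bm}. Our proof invokes no theorem from these works.

\subsection{Goal and strategy}

Our goal is to obtain (a)--(d) by one elementary argument. Let $(\tau_r)_{r\geq0}$ be the inverse local
time of $V$ at $0$. Optional stopping gives
$$
\E\big[e^{-\lambda(\tau_r-\tau_0)+i\xi(X_{\tau_r}-X_{\tau_0})}\big]=e^{-r\Psi(\lambda,\xi)},
\qquad \Psi(\lambda,\xi)=-m(0)\re u'(0),
$$
where $u$ is the bounded solution of $\cL u=(\lambda-i\xi v)u$ on $[0,\infty)$ with $u(0)=1$.
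As $X'=V$, the local extrema of $X$ lie at zeros of $V$, and a reflection principle allows us to come back
from $\tau_r$ to deterministic times. Thus everything depends on the behavior of $\Psi$ near $(0,0)$.
The main observation is that, in all the regimes, this behavior follows from the bound
$$
|u'|\leq C/R\quad\hbox{on $[0,R]$},\qquad\hbox{where } R=\min(\lambda^{-1/2},|\xi|^{-1/3}).
$$
The two logarithmic corrections have the same origin: the integral of $1/v$ over $[1,R]$.

\vip
We therefore need no ergodic theorem, no martingale central limit theorem, no principal values, no H\"older
estimates on local times and no reduction to $X_0=V_0=0$. The theorem of Biane and Yor is not needed either,
since the constant $k_\alpha$ comes out of the few lines of Lemma \ref{phi}.
For (e), we claim no new idea. We give a condensed form of the time change argument of \cite{ft}, a method
that goes back to Stone \cite{s}, arranged so as to allow any initial condition.

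\section{Stable and Bessel processes}\label{sb}

\subsection{Stable processes}

For $\alpha\in(0,2)$, $S^{(\alpha)}$ is the L\'evy process with
$\E[e^{i\xi S^{(\alpha)}_t}]=e^{-t|\xi|^\alpha}$. We recall the classical integral that normalizes its
L\'evy measure:
\begin{equation}\label{cos}
\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}\dd y=\frac{\pi}{2\alpha\Gamma(\alpha)\sin(\pi\alpha/2)}.
\end{equation}
The function $\Phi$ below is suggested by the known fact that the integral of a power of a Brownian motion,
stopped at $0$, has an inverse Gamma law, see e.g. Letemplier and Simon \cite{ls}.
We check directly the two properties that we need.

\begin{lem}\label{phi}
Let $\beta\in[1,5)$, let $\gamma$ have density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$, and set
$\Phi(x)=\E[\exp(2ix^3/(9\gamma))]$ for $x\geq0$. Then
$$
(x^{-\beta}\Phi')'=-2ix^{1-\beta}\Phi\quad\hbox{on $(0,\infty)$}\qquad\hbox{and}\qquad
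\lim_{x\downarrow0}\,(\beta+1)\frac{1-\re\Phi(x)}{x^{\beta+1}}=k_\alpha.
$$
\end{lem}

\begin{proof}
With $s=2x^3/9$, we have $\Phi(x)=f(s)=\int_0^\infty e^{iy}\rho(s,y)\dd y$, where
$\rho(s,y)=s^\alpha y^{-1-\alpha}e^{-s/y}/\Gamma(\alpha)$ is the density of $s/\gamma$. Since
$$
s\,\partial_{ss}\rho+(1-\alpha)\partial_s\rho=\Big(\frac s{y^2}-\frac{1+\alpha}y\Big)\rho=\partial_y\rho,
$$
an integration by parts gives $sf''+(1-\alpha)f'=-if$. Hence
$\Phi''-\beta\Phi'/x=2x[sf''+(1-\alpha)f']=-2ix\Phi$, which is the stated equation.
Next, $s^\alpha=(2/9)^\alpha x^{\beta+1}$ and $\beta+1=3\alpha$, so that
$$
(\beta+1)\frac{1-\re\Phi(x)}{x^{\beta+1}}
=\frac{3\alpha(2/9)^\alpha}{\Gamma(\alpha)}\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}e^{-s/y}\dd y.
$$
This tends to $k_\alpha$ by monotone convergence and \eqref{cos}.
\end{proof}

\subsection{Bessel processes}

We keep the definition of \cite{ft}.

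\begin{defi}\label{bs}
For $\delta\in(0,1)$, put $g_0(y)=\sg(y)|y|^{1/(2-\delta)}$. Given a Brownian motion $W$, let $\theta^0$ be
the inverse of $A^0_t=\int_0^t[g_0'(W_s)]^2\dd s$. The symmetric Bessel process of dimension $\delta$ is
$U^{(\delta)}_t=g_0(W_{\theta^0_t})$.
\end{defi}

Here $[g_0'(y)]^2=(2-\delta)^{-2}|y|^{-2(1-\delta)/(2-\delta)}$ is positive and locally integrable, and $W$ is
recurrent, so $A^0$ is a.s. an increasing homeomorphism of $[0,\infty)$.

\section{Proofs}

Subsection \ref{pre} recalls some textbook facts. We construct the function $u$ in Subsection \ref{sode},
relate it to the position in Subsection \ref{szer}, and estimate $\Psi$ in Subsection \ref{sexp}.
Points (a)--(d) follow in Subsection \ref{scon}. Point (e), proved in Subsection \ref{sbes}, only relies on
Subsection \ref{pre}.

\vip
The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $\Theta$ and $\beta$.
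We use without comment that
$$
C^{-1}(1+|v|)^{-\beta}\leq m(v)\leq C(1+|v|)^{-\beta}\qquad\hbox{and}\qquad
\lim_{|v|\to\infty}|v|^\beta m(v)=1.
$$

\subsection{Preliminaries}\label{pre}

We work with the usual augmentation $(\cF_t)_{t\geq0}$ of the filtration generated by $(X_0,V_0)$ and $B$.
The function $h(v)=(\beta+1)\int_0^v\dd w/m(w)$ satisfies $\cL h=0$ and maps $\rr$ onto $\rr$.
By the scale function criterion \cite[Proposition 5.5.22]{ks}, $V$ does not explode and a.s.
$\sup_tV_t=\infty$ and $\inf_tV_t=-\infty$.

\vip
Let $\ell_t$ be the semimartingale local time of $V$ at $0$, divided by $m(0)$. It is continuous, and
$\dd\ell_t$ is carried by $\{t:V_t=0\}$. If $f$ is continuous on $\rr$, and $C^2$ on $(-\infty,0]$ and on
$[0,\infty)$, the It\^o-Tanaka formula \cite[Chapter VI, \S1]{ry} reads
\begin{equation}\label{ito}
\dd f(V_t)=f'(V_t)\dd B_t+\cL f(V_t)\dd t+\frac{m(0)}2\big[f'(0+)-f'(0-)\big]\dd\ell_t.
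\end{equation}
In particular, $|h(V_t)|-|h(V_0)|-(\beta+1)\ell_t$ is a continuous local martingale. Such a process
cannot be both bounded below and unbounded above, so $\ell_\infty=\infty$ a.s. The stopping times
$$
\tau_r=\inf\{t\geq0:\ell_t>r\},\qquad r\geq0,
$$
are thus finite, with $V_{\tau_r}=0$ and $\ell_{\tau_r}=r$. Note that $\tau_0>0$ when $V_0\neq0$.

\subsection{A linear differential equation}\label{sode}

For $\lambda\geq0$ and $\xi\in\rr$, consider the complex solutions of
\begin{equation}\label{ode}
(mu')'=2(\lambda-i\xi v)mu,\qquad v>0.
\end{equation}

\begin{lem}\label{sol}
(a) Two bounded solutions of \eqref{ode} with the same limit at $0$ are equal. This remains true if $m(v)$ is
replaced by $v^{-\beta}$.

\vip
(b) Equation \eqref{ode} has a solution $u\in C^2([0,\infty))$ with $u(0)=1$ and $|u|\leq1$.

\vip
(c) If $R\geq1$, $\lambda\leq R^{-2}$ and $|\xi|\leq R^{-3}$, this solution satisfies $|u'|\leq C/R$ on $[0,R]$.
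\end{lem}

\begin{proof}
For any solution $u$, the function $N=m(|u|^2)'$ is nondecreasing, because
$N'=2m|u'|^2+4\lambda m|u|^2$.

\vip
(a) If $N$ is positive at some point, then $|u|^2\to\infty$, since $\int_1^\infty\dd v/m(v)=\infty$.
A bounded solution therefore has a nonincreasing modulus, and we apply this to the difference of the two
solutions. The argument is the same for the weight $v^{-\beta}$.

\vip
(b) For $n\geq1$, take a nonzero solution $u_n$ on $[0,\infty)$ with $u_n(n)=0$. Then $N(n)=0$, so $|u_n|$ is
nonincreasing on $[0,n]$. We may thus normalize it by $u_n(0)=1$, and then $|u_n|\leq1$ on $[0,n]$.
The solutions form a two dimensional space, normed by $\sup_{[0,1]}|\cdot|$. A subsequence of $(u_n)$
converges in this space, hence pointwise on $[0,\infty)$, and its limit is as required.

\vip
(c) Fix $v\in[0,R]$. For $w\in[v,v+R]$ we have $|\lambda-i\xi w|\leq3R^{-2}$ and $m(w)\leq Cm(v)$, so
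\eqref{ode} gives
$$
|m(w)u'(w)-m(v)u'(v)|\leq Cm(v)/R.
$$
Divide by $m(w)$ and integrate over $w\in[v,v+R]$. With $I=\int_v^{v+R}[m(v)/m(w)]\dd w\geq R/C$, we get
$|u(v+R)-u(v)-Iu'(v)|\leq CI/R$. As $|u|\leq1$, this yields $|u'(v)|\leq2/I+C/R\leq C/R$.
\end{proof}

From now on, $u$ is the solution given by Lemma \ref{sol}, and
$$
\Psi(\lambda,\xi)=-m(0)\re u'(0).
$$
Changing $\xi$ into $-\xi$ conjugates $u$, so $\Psi$ is even in $\xi$. Also $\Psi(0,0)=0$.

\subsection{The position at the zeros of the velocity}\label{szer}

\begin{lem}\label{zer}
(a) Let $\lambda\geq0$, $\xi\in\rr$, $r\geq0$, and let $T\leq\tau_r$ be a stopping time with $V_T=0$. Then
$$
\E\big[e^{-\lambda(\tau_r-T)+i\xi(X_{\tau_r}-X_T)}\,\big|\,\cF_T\big]=e^{-(r-\ell_T)\Psi(\lambda,\xi)}.
$$

(b) For $0\leq q<r$ and $x>0$,
$$
\PR\Big(\sup_{t\in[\tau_q,\tau_r]}|X_t-X_{\tau_q}|\geq x\Big)\leq2\,\PR\big(|X_{\tau_r}-X_{\tau_q}|\geq x\big).
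$$
\end{lem}

\begin{proof}
(a) Extend $u$ to $\rr$ by $u(-v)=\overline{u(v)}$. Since $m$ is even, $\cL u=(\lambda-i\xi v)u$ on
$\rr\setminus\{0\}$, and $\frac12m(0)[u'(0+)-u'(0-)]=-\Psi(\lambda,\xi)$. By \eqref{ito} and since $u(0)=1$,
$$
M_t=u(V_t)\exp\big(-\lambda t+i\xi X_t+\Psi(\lambda,\xi)\ell_t\big)
$$
is a local martingale. It is bounded by $e^{r|\Psi(\lambda,\xi)|}$ on $[0,\tau_r]$, whence
$\E[M_{\tau_r}|\cF_T]=M_T$. This is the claim, because $u(V_T)=u(V_{\tau_r})=1$ and $\ell_{\tau_r}=r$.

\vip
(b) Let $T'=\inf\{t\geq\tau_q:V_t=0\hbox{ and }|X_t-X_{\tau_q}|\geq x\}$ and $T=T'\land\tau_r$.
On $[\tau_q,\tau_r]$, the $C^1$ function $X$ attains its maximum and its minimum at endpoints or at critical
points, hence at zeros of $V$. The event on the left-hand side is therefore $\{T'\leq\tau_r\}$. It belongs to
$\cF_T$, and $|X_T-X_{\tau_q}|\geq x$ on it. By (a) with $\lambda=0$, the conditional law of $X_{\tau_r}-X_T$
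given $\cF_T$ has a real characteristic function, so it is symmetric. On $\{T'\leq\tau_r\}$, we thus have
$\PR(|X_{\tau_r}-X_{\tau_q}|\geq x\,|\,\cF_T)\geq1/2$.
\end{proof}

\subsection{The exponent near the origin}\label{sexp}

\begin{lem}\label{asy}
As $\lambda\downarrow0$ and $\xi\downarrow0$,

\vip
(a) $\Psi(\lambda,0)\sim\lambda/c_\beta$ if $\beta>1$, and $\Psi(\lambda,0)\sim\lambda|\log\lambda|$ if $\beta=1$;

\vip
(b) $\Psi(0,\xi)\sim\sigma_\beta^2\xi^2/(2c_\beta)$ if $\beta>5$, and
$\Psi(0,\xi)\sim\frac4{27}\xi^2|\log\xi|$ if $\beta=5$;

\vip
(c) $\Psi(0,\xi)\sim k_\alpha\xi^\alpha$ if $\beta\in[1,5)$.
\end{lem}

\begin{proof}
We take $R=\lambda^{-1/2}$ in (a) and $R=\xi^{-1/3}$ in (b) and (c), and we assume that $R\geq1$.
Lemma \ref{sol}-(c) and an integration of \eqref{ode} over $[v,R]$ give, for $v\in[0,R]$,
\begin{equation}\label{key}
u(v)=1+O(v/R),\qquad m(v)u'(v)=-2\int_v^R(\lambda-i\xi w)m(w)u(w)\dd w+O(R^{-1-\beta}).
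\end{equation}
For $p\geq0$, let $e_p(R)=R^{-1}\int_0^R(1+v)^{-p}\dd v$. This quantity is at least $(2R)^{-p}$.
It equals $1$ if $p=0$, and tends to $0$ as $R\to\infty$ if $p>0$.

\vip
(a) By \eqref{key} with $\xi=0$ and $v=0$,
$$
\lambda^{-1}\Psi(\lambda,0)=2\int_0^Rm(v)\dd v+O(e_{\beta-1}(R)).
$$
The main term tends to $1/c_\beta$ if $\beta>1$, and is equivalent to $2\log R=|\log\lambda|$ if $\beta=1$.

\vip
(b) Here $\lambda=0$ and $G(v)\leq C(1+v)^{2-\beta}$, so that $\xi G(R)=O(R^{-1-\beta})$. We take $v=0$ in
\eqref{key} and integrate by parts, using $wm(w)=-G'(w)$. The boundary term $2i\xi G(0)$ has no real part,
whence
$$
\Psi(0,\xi)=2\xi\int_0^RG(v)\im u'(v)\dd v+O(R^{-1-\beta}).
$$
Next, we insert the first estimate of \eqref{key} into the second one. For $v\in[0,R]$, both $R^{-1-\beta}$
and $\xi R^{-1}\int_v^\infty w^2m(w)\dd w$ are $O(R^{-4}(1+v)^{3-\beta})$, so that
$$
u'(v)=2i\xi\,G(v)/m(v)+O\big(R^{-4}(1+v)^3\big).
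$$
Together, the last two formulas give
$$
\xi^{-2}\Psi(0,\xi)=4\int_0^R\frac{G^2(v)}{m(v)}\dd v+O(e_{\beta-5}(R)).
$$
If $\beta>5$, the main term tends to $\sigma_\beta^2/(2c_\beta)$. If $\beta=5$, then $G^2(v)/m(v)\sim1/(9v)$ at
infinity, and the main term is equivalent to $\frac49\log R=\frac4{27}|\log\xi|$.

\vip
(c) Again $\lambda=0$. Set $u_R(x)=u(Rx)$, $m_R(x)=R^\beta m(Rx)$ and $p_R=m_Ru_R'$. Since $\xi R^3=1$ and
$\xi^{-\alpha}=R^{\beta+1}$, we have
\begin{equation}\label{sys}
u_R'=p_R/m_R,\qquad p_R'=-2ix\,m_Ru_R,
\end{equation}
and
\begin{equation}\label{flux}
\xi^{-\alpha}\Psi(0,\xi)=-\re p_R(0)=-\re p_R(1)+2\int_0^1x\,m_R(x)\im u_R(x)\dd x.
\end{equation}

{\it Step 1: convergence.} By Lemma \ref{sol}, $|u_R|\leq1$, $|p_R(1)|\leq C$ and $|u_R(x)-1|\leq Cx$ on $[0,1]$.
Moreover $m_R(x)\to x^{-\beta}$ locally uniformly on $(0,\infty)$. Take any sequence $R\to\infty$ along which the
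bounded vector $(u_R(1),p_R(1))$ converges. The solution of the linear system \eqref{sys} depends continuously
on its coefficients and on its value at $1$. So $(u_R,p_R)$ converges, locally uniformly on $(0,\infty)$, to
$(\varphi,x^{-\beta}\varphi')$, where $(x^{-\beta}\varphi')'=-2ix^{1-\beta}\varphi$, $|\varphi|\leq1$ and
$\varphi(0+)=1$. Lemmas \ref{phi} and \ref{sol}-(a) force $\varphi=\Phi$. Hence
$(u_R,p_R)\to(\Phi,x^{-\beta}\Phi')$ on $(0,\infty)$ as $R\to\infty$.

\vip
{\it Step 2: domination.} For $x\in(0,1]$, write $y=x+1/R\leq2$, so that
$C^{-1}y^{-\beta}\leq m_R(x)\leq Cy^{-\beta}$. As $\alpha<2$, \eqref{sys} gives
$|p_R'(x)|\leq Cy^{1-\beta}\leq Cy^{\alpha-\beta-1}$. As $\alpha<\beta$, integrating over $[x,1]$ gives
$|p_R(x)|\leq Cy^{\alpha-\beta}$. Thus $|u_R'(x)|\leq Cy^\alpha$, and $|\im u_R(x)|\leq Cy^{\alpha+1}$ because
$u_R(0)=1$. The integrand in \eqref{flux} is therefore bounded by
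$Cy^{2+\alpha-\beta}=Cy^{3-2\alpha}\leq C(1+x^{3-2\alpha})$, which is integrable on $(0,1]$ since $\alpha<2$.

\vip
{\it Step 3: the constant.} By dominated convergence and the equation satisfied by $\Phi$, the right-hand side
of \eqref{flux} tends to
$$
-\re\Phi'(1)+2\int_0^1x^{1-\beta}\im\Phi(x)\dd x=-\lim_{x\downarrow0}x^{-\beta}\re\Phi'(x).
$$
In particular the last limit exists. By l'H\^opital's rule and Lemma \ref{phi}, the right-hand side equals
$k_\alpha$.
\end{proof}

\subsection{The Brownian and stable regimes}\label{scon}

\begin{proof}[Proof of Theorem \ref{mr}-(a)-(b)-(c)-(d)]
Let $\beta\geq1$. Call $a_\e$ the factor in front of $X_{t/\e}$ in the statement, and $Z$ the announced limit.
It is the L\'evy process with $\E[e^{i\xi Z_t}]=e^{-t\psi(\xi)}$, where $\psi(\xi)=\sigma_\beta^2\xi^2/2$ if
$\beta\geq5$ and $\psi(\xi)=|\sigma_\beta\xi|^\alpha$ if $\beta<5$. Set $n=n_\e=c_\beta/\e$ if $\beta>1$ and
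$n=1/|\e\log\e|$ if $\beta=1$. In each of the four cases, Lemma \ref{asy} shows that
\begin{equation}\label{lim}
n\Psi(\e\lambda,0)\to\lambda\quad\hbox{and}\quad n\Psi(0,a_\e\xi)\to\psi(\xi)
\qquad\hbox{for all $\lambda\geq0$ and $\xi\in\rr$.}
\end{equation}
For $\beta=5$, this uses $|\log a_\e|\sim\frac12|\log\e|$.

\vip
We apply Lemma \ref{zer}-(a) with $T=\tau_{ns}$ and $r=nt$, where $0\leq s\leq t$. For $\lambda=0$, it shows that
$Z^\e_t=a_\e(X_{\tau_{nt}}-X_{\tau_0})$ has independent and stationary increments, with
$\E[e^{i\xi Z^\e_t}]=e^{-tn\Psi(0,a_\e\xi)}$. For $\xi=0$ and $s=0$, it gives
$\E[e^{-\lambda\e(\tau_{nt}-\tau_0)}]=e^{-tn\Psi(\e\lambda,0)}$. Since $a_\e X_{\tau_0}$ and $\e\tau_0$ tend to $0$
a.s., we deduce from \eqref{lim} that
$$
Z^\e\fd Z,\qquad(a_\e X_{\tau_{nt}})_{t\geq0}\fd Z,\qquad
\e\tau_{nt}\to t\ \hbox{ in probability for each $t\geq0$.}
$$

It remains to prove that $a_\e(X_{t/\e}-X_{\tau_{nt}})\to0$ in probability for each $t\geq0$. This is obvious
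for $t=0$. Let $0<\eta<t$ and $x>0$. With probability tending to $1$, the interval
$[\tau_{n(t-\eta)},\tau_{n(t+\eta)}]$ contains both $t/\e$ and $\tau_{nt}$. By Lemma \ref{zer}-(b),
$$
\limsup_{\e\to0}\PR\big(a_\e|X_{t/\e}-X_{\tau_{nt}}|\geq2x\big)
\leq2\limsup_{\e\to0}\PR(|Z^\e_{2\eta}|\geq x)\leq2\,\PR(|Z_{2\eta}|\geq x),
$$
and the right-hand side tends to $0$ as $\eta\downarrow0$.
\end{proof}

\subsection{The integrated Bessel regime}\label{sbes}

\begin{proof}[Proof of Theorem \ref{mr}-(e)]
Let $\beta\in(0,1)$ and $V^\e_t=\e^{1/2}V_{t/\e}$. As $\e^{3/2}X_{t/\e}=\e^{3/2}X_0+\int_0^tV^\e_s\dd s$, it is
enough to show that $V^\e\stackrel{d}\longrightarrow U^{(1-\beta)}$. We use the notation of Definition \ref{bs}
with $\delta=1-\beta$, and we set
$$
g=h^{-1},\qquad b_\e=\e^{(\beta+1)/2},\qquad g_\e(y)=\e^{1/2}g(y/b_\e),\qquad y_\e=b_\e h(V_0).
$$
The process $Y^\e_t=b_\e h(V_{t/\e})$ is a local martingale starting from $y_\e$, and $V^\e=g_\e(Y^\e)$.
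Its bracket is an increasing homeomorphism of $[0,\infty)$ because $\inf h'>0$, and
$[g_\e'(Y^\e_t)]^2\dd\langle Y^\e\rangle_t=\dd\langle V^\e\rangle_t=\dd t$. By the Dambis-Dubins-Schwarz theorem
\cite[Theorem V.1.6]{ry}, $Y^\e_t=y_\e+W_{\langle Y^\e\rangle_t}$ for a Brownian motion $W$ independent of $V_0$.
Thus
$$
V^\e_t=g_\e(y_\e+W_{\theta^\e_t}),\quad\hbox{where $\theta^\e$ is the inverse of}\quad
A^\e_t=\int_0^t[g_\e'(y_\e+W_s)]^2\dd s.
$$
Only the law of $V^\e$ matters, so we may use the same $W$ for all $\e$ and in Definition \ref{bs}.

\vip
We have $g\sim g_0$ at $\pm\infty$ and $g'=(m\circ g)/(\beta+1)$. The ratio $\kappa=g'/g_0'$ therefore tends to
$1$ at $\pm\infty$. It is continuous on $\rr$, with $\kappa(0)=0$, hence bounded. By homogeneity,
$g_\e'(y)=g_0'(y)\kappa(y/b_\e)$. So $0\leq g_\e'\leq Cg_0'$ and $g_\e'\to g_0'$ on $\rr\setminus\{0\}$, and
$g_\e\to g_0$ locally uniformly after integration. The local times $L^y_t$ of $W$ are a.s. continuous, with
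compact support in $y$ for each $t$, see \cite[Chapter VI, \S1]{ry}. Since $y_\e\to0$ and $(g_0')^2$ is locally
integrable, the occupation formula and dominated convergence show that a.s., for all $t\geq0$,
$$
A^\e_t=\int_\rr[g_\e'(y)]^2L_t^{y-y_\e}\dd y\longrightarrow\int_\rr[g_0'(y)]^2L^y_t\dd y=A^0_t.
$$
All these functions of $t$ are increasing homeomorphisms of $[0,\infty)$. Hence $\theta^\e\to\theta^0$ pointwise,
and then locally uniformly, the functions being monotone and the limit continuous. We conclude that a.s.,
$g_\e(y_\e+W_{\theta^\e_t})\to g_0(W_{\theta^0_t})=U^{(1-\beta)}_t$, locally uniformly in $t$.
\end{proof}

\end{document}
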